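\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the Ramsey theorem for low-degree\\ semialgebraic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
We give a short proof of the following theorem of Adibelli and Tomon. If an $r$-uniform hypergraph on $N$ vertices is defined by a constant number of polynomial inequalities of degree at most $D$, and $N$ is large, then it has a clique or an independent set of size $n$ with $N\leq \tw_{3D^3}(n)$. The proof is an induction on the degree, and it improves the bound to $N\leq \tw_{2D(D+1)}(O(n))$ for $D\geq 2$.
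\end{abstract}

\section{Introduction}

By Ramsey's theorem \cite{Ramsey}, a large enough $r$-uniform hypergraph cannot avoid both cliques and independent sets of size $n$. The least number of vertices that forces one of the two is denoted by $R_r(n)$. For $r\geq 3$, the classical estimates of Erd\H{o}s and Rado \cite{ER52} and of Erd\H{o}s, Hajnal, and Rado \cite{EHR65} place $R_r(n)$ between $\tw_{r-1}(\Omega(n^2))$ and $\tw_r(O(n))$, where $\tw_1(x):=x$ and $\tw_{k+1}(x):=2^{\tw_k(x)}$.

Relations of geometric origin often behave better, the first examples being the theorems of Erd\H{o}s and Szekeres \cite{ESz35} on monotone subsequences and convex polygons. Many such relations are \emph{semialgebraic}: the vertices are points of $\mathbb{R}^d$, and the edges are determined by $m$ polynomial inequalities of degree at most $D$. Write $R_r^{d,D,m}(n)$ for the Ramsey number of this class. Alon, Pach, Pinchasi, Radoi\v{c}i\'c, and Sharir \cite{APPRS05} showed that it is polynomial in $n$ if $r=2$. Conlon, Fox, Pach, Sudakov, and Suk \cite{CFPSS14} proved that $R_r^{d,D,m}(n)\leq \tw_{r-1}(n^{O(1)})$, and that the height $r-1$ is needed if $d,D,m$ may grow with $r$.

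If the dimension or the degree is small, the height need not depend on $r$. Bukh and Matou\v{s}ek \cite{BM} obtained a double exponential bound for $d=1$, and Jin and Tomon \cite{JinTomon} obtained the bound $2^{n^{O(1)}}$ for $D=1$. Recently, Adibelli and Tomon \cite{AT} proved that a tower of height $3D^3$ suffices for every $D$. The purpose of this paper is to give a short proof of their theorem, which also makes the height quadratic in $D$.

\begin{theorem}\label{thm:main}
For all positive integer constants $r,d,D,m$,
$$R_r^{d,D,m}(n)\leq \tw_{2D(D+1)}(O(n))\qquad\mbox{and}\qquad R_r^{d,1,m}(n)\leq 2^{n^{O(1)}}.$$
In particular, if $N$ is sufficiently large, then every $r$-uniform $N$-vertex semialgebraic hypergraph of description complexity $(d,D,m)$ has a clique or an independent set of size $n$ with $N\leq \tw_{3D^3}(n)$.
\end{theorem}

As in \cite{AT}, all we use about a polynomial of degree $D$ is that each of its monomials involves at most $D$ of the $r$ points. From there the proofs diverge. Adibelli and Tomon, extending the method of \cite{JinTomon}, rewrite the polynomial as a sum of exponentially separated functions, one of which dominates the others; constructing these functions is the bulk of their work. We use no such decomposition and no growth estimates. Instead, we look at the \emph{order} of the values of the polynomial. By induction on the degree, we find a large set on which this order is governed by one coordinate, and then so is the sign.

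That orderings of tuples become lexicographic on a suitable subset is a known phenomenon, going back to Leeb; see Ne\v{s}et\v{r}il, Pr\"omel, R\"odl, and Voigt \cite{NPRV}, and Fishburn and Graham \cite{FG} for arrays. For arbitrary orderings, this costs a tower whose height grows with $r$ \cite{RRSSS}. Our observation is that it suffices to compare tuples differing in at most two coordinates, and that such comparisons have lower degree in the remaining coordinates. The best possible height in Theorem \ref{thm:main} is at least $D-1$ (see \cite{AT}), and we do not know whether it is linear in $D$.

\medskip

\noindent
\textbf{Organization.} Section \ref{sect:prelim} contains the definitions and a lemma on orderings of tuples, and Section \ref{sect:outline} sketches the argument. In Section \ref{sect:D=1}, we reprove the bound of Jin and Tomon for $D=1$; a reader willing to quote this case, as is done in \cite{AT}, may skip that section. The induction is carried out in Section \ref{sect:proof}.

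\section{Preliminaries}\label{sect:prelim}

Our notation follows \cite{AT}. Factors hidden by $O(.)$, and numbers called $C,C_1,C_2$, depend only on the quantities declared to be constants. We write $[n]:=\{1,\dots,n\}$, and $e_1,\dots,e_r$ for the standard basis of $\mathbb{Z}^r$. Note that $\tw_k(\tw_{\ell+1}(x))=\tw_{k+\ell}(x)$.

An \emph{ordered set} is a finite, linearly ordered set. The set of strictly increasing $k$-tuples of an ordered set $A$ is denoted by $A^{(k)}$, and $x_I:=(x_i)_{i\in I}$ for $x\in A^{(k)}$ and $I\subset [k]$. A function $f:A^{(k)}\rightarrow\mathbb{R}$ is called a function of \emph{arity} $k$ on $A$. It is \emph{homogeneous} on $S\subset A$ if either $f\leq 0$ throughout $S^{(k)}$, or $f>0$ throughout $S^{(k)}$.

\subsection{Semialgebraic hypergraphs}

\begin{definition}[Semialgebraic hypergraph]
An $r$-uniform hypergraph is \textbf{semialgebraic of description complexity} $(d,D,m)$ if its vertex set can be identified with an ordered set $V\subset\mathbb{R}^d$, and there are polynomials $f_1,\dots,f_m:(\mathbb{R}^d)^r\rightarrow\mathbb{R}$ of degree at most $D$, such that the truth values of $f_1(x)\leq 0,\dots,f_m(x)\leq 0$ determine whether $x\in V^{(r)}$ is an edge.
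\end{definition}

A set on which all of $f_1,\dots,f_m$ are homogeneous is a clique or an independent set, so our task is to find a large such set.

\subsection{Leading coordinates}

Let $f:A^{(r)}\rightarrow\mathbb{R}$, and fix a set $P\subset [r]$ of coordinates, which we call \emph{parameters}.

\begin{definition}[Moves and differences]
A pair $(x,y)$ of elements of $A^{(r)}$ is a \textbf{move} if $x$ and $y$ differ in one or two coordinates, $x_P=y_P$, and
\begin{equation}\label{eq:move}
\max\{x_k,y_k\}<\min\{x_{k+1},y_{k+1}\}\quad\mbox{for every }k\in [r-1].
\end{equation}
Its \textbf{type} is the vector $\tau=(\sgn(y_k-x_k))_{k\in [r]}$. Let $|\tau|\in\{1,2\}$ be the number of nonzero entries of $\tau$. Listing the distinct entries of $x$ and $y$ in increasing order is a bijection between the moves $(x,y)$ of type $\tau$ and the tuples $z\in A^{(r+|\tau|)}$. The \textbf{differences} of $f$ are the functions
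$$f_\tau:A^{(r+|\tau|)}\rightarrow\mathbb{R},\qquad f_\tau(z):=f(x)-f(y).$$
\end{definition}

Thus, if $f_\tau$ is homogeneous on $A$ and one move of type $\tau$ satisfies $f(x)\leq f(y)$, then all of them do. The next lemma is a variant of the results on lexicographic orderings mentioned in the Introduction. It is closest to a lemma of Boja\'nczyk, Kiefer, and Lhote \cite[Lemma 13]{BKL}, whose proof also moves the coordinates one by one while slightly advancing the leading one.

\begin{lemma}\label{lemma:leading}
Let $M\geq 3r$ and $P\neq [r]$, and suppose that all differences of $f:[M]^{(r)}\rightarrow\mathbb{R}$ are homogeneous on $[M]$. Let $B\subset [M]$ be a set whose elements differ pairwise by at least $r$. Then there are $i\in [r]\setminus P$ and $s\in\{-1,1\}$ such that for all $x,y\in B^{(r)}$,
$$x_P=y_P\ \mbox{ and }\ sx_i<sy_i\qquad\Longrightarrow\qquad f(x)\leq f(y).$$
\end{lemma}

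\begin{proof}
Let $a=(2,5,\dots,3r-1)$. Among the tuples $a\pm e_j$ with $j\notin P$, let $a+se_i$ be one that maximizes $f$. Going from any of the other tuples to $a+se_i$ is a move that does not decrease $f$, and every type $\tau$ with $\tau_i=s$ occurs among these moves. By homogeneity,
\begin{equation}\label{eq:good}
\mbox{no move whose type satisfies $\tau_i=s$ decreases $f$.}
\end{equation}

It remains to connect $x$ to $y$ by such moves. Replace the entries of $x$ by those of $y$ one at a time: first the entries that must decrease, from left to right, and then those that must increase, from right to left. The tuple stays increasing, so we get a sequence of moves $x=z^0,z^1,\dots,z^\ell=y$ in $B^{(r)}$ with $\ell\leq r$. Let $(z^{t-1},z^t)$ be the move that changes coordinate $i$, and set
$$w^k:=\begin{cases} z^k+kse_i &\mbox{if }k<t,\\ z^k-(\ell-k)se_i&\mbox{if }k\geq t.\end{cases}$$
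Then $w^0=x$ and $w^\ell=y$. The quantity $sw^k_i$ grows by at least $r-(\ell-1)\geq 1$ in step $t$, and by $1$ in every other step; in particular, $w_i^k$ lies between $x_i$ and $y_i$. We shifted only coordinate $i$, and by less than $r$, so consecutive tuples still satisfy (\ref{eq:move}). Hence each $(w^{k-1},w^k)$ is a move with $\tau_i=s$, and (\ref{eq:good}) gives $f(x)\leq f(y)$.
\end{proof}

\subsection{Extremal combinatorics}

The only external result needed for $D\geq 2$ is the bound of Erd\H{o}s and Rado \cite{ER52}.

\begin{theorem}\label{thm:Ramsey}
For positive integer constants $k,q$, there is $C$ such that the following holds. If $|A|\geq \tw_k(Cn)$ and $A^{(k)}$ is colored with $q$ colors, then $S^{(k)}$ is monochromatic for some $S\subset A$ of size $n$.
\end{theorem}

The same bound handles $O(1)$ colorings of tuples of length at most $k$ simultaneously. Indeed, color each $k$-tuple by the list of all colors of its initial segments, take a monochromatic set of size $n+k$, and discard its last $k$ elements.

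\section{Proof outline}\label{sect:outline}

Consider a single polynomial $f$, with no parameters. If its differences are homogeneous, then by Lemma \ref{lemma:leading}, the sign of $f$ on $B^{(r)}$ is decided by comparing $x_i$ to a threshold. So $f$ is homogeneous on about half of $B$, and it is enough to make the differences homogeneous.

The gain is that the differences are simpler than $f$. For example, let $f(x)=\sum_{j<k}\phi_{jk}(x_j,x_k)$, and let $(x,y)$ be a move in the first coordinate. Then
$$f(x)-f(y)=\sum_{k>1}\big(\phi_{1k}(x_1,x_k)-\phi_{1k}(y_1,x_k)\big).$$
If we regard $x_1$ and $y_1$ as parameters, each term has only one further variable. In general, taking differences lowers the degree by one at the price of at most four new parameters. After $D$ rounds, we are left with functions of at most $4D$ variables, to which Ramsey's theorem applies directly. In the intermediate rounds, the threshold depends on the $p$ parameters present, so we replace halving by Ramsey's theorem for $(p+1)$-tuples. The uniformity $r$ affects the number of colors, but never the length of the colored tuples.

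\section{Warm-up: degree 1 semialgebraic hypergraphs}\label{sect:D=1}

For $D=1$, the differences depend on at most four variables, so the plan above gives the bound $\tw_4(O(n))$. To reach $2^{n^{O(1)}}$, we replace Theorem \ref{thm:Ramsey} by the following lemma, whose proof uses the greedy method of Erd\H{o}s and Rado in the manner of \cite{CFPSS14}. A function is \emph{monotone} in a coordinate if raising that coordinate never decreases it, or never increases it.

\begin{lemma}\label{lemma:triples}
Let $q$ be a constant, and let $h_1,\dots,h_q:A^{(3)}\rightarrow\mathbb{R}$ be monotone in the second and in the third coordinate. If $n\geq 2$ and $|A|\geq 2^{n^C}$ for a sufficiently large $C$, then $h_1,\dots,h_q$ are all homogeneous on some set of size $n$.
\end{lemma}

\begin{proof}
Let $L=n^{2^q}+1$. We choose $v_1<\dots<v_L$ from a shrinking interval $U$, starting with $U=A$. In step $t$, remove the first element of $U$ and call it $v_t$. By monotonicity in the third coordinate, the rest of $U$ splits into at most $qL$ intervals, on each of which the truth values of $h_j(v_k,v_t,c)\leq 0$, for $j\in[q]$ and $k<t$, do not depend on $c$. Replace $U$ by the largest interval. We can make $L$ steps, as $|A|\geq (2qL)^L$.

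Let $G_j$ be the graph on $\{v_1,\dots,v_{L-1}\}$ in which $a<b$ are adjacent if $h_j(a,b,v_L)\leq 0$. By construction, $h_j$ is homogeneous on every clique and every independent set of $G_j$. By monotonicity in the second coordinate, $G_j$ or its complement becomes transitive when its edges are directed from left to right. So by Dilworth's theorem \cite{Dilworth}, any $k$ vertices contain a clique or an independent set of $G_j$ of size at least $\sqrt{k}$. Apply this for $j=1,\dots,q$ in turn.
\end{proof}

\begin{theorem}[Jin and Tomon \cite{JinTomon}]\label{thm:linear}
For positive integer constants $r,d,m$, we have $R_r^{d,1,m}(n)\leq 2^{n^{O(1)}}$.
\end{theorem}

\begin{proof}
Write each defining polynomial as $f(x)=\sum_{i=1}^r\phi_{f,i}(x_i)$, and take $P=\emptyset$. Every difference has the form
$$\alpha(b)-\alpha(a)\qquad\mbox{or}\qquad g=\big(\alpha(b)-\alpha(a)\big)-\big(\beta(c')-\beta(c)\big),$$
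where $a<b<c<c'$ are entries of its input and $\alpha,\beta$ are among the functions $\pm\phi_{f,i}$. By the Erd\H{o}s--Szekeres theorem \cite{ESz35}, a sequence of length $k$ has a constant or strictly monotone subsequence of length at least $k^{1/3}$. So at a polynomial loss, we may assume that every $\phi_{f,i}$ is constant or strictly monotone. Now all differences are homogeneous, except possibly those $g$ for which $\alpha$ and $\beta$ both increase or both decrease. For such $g$, the function
$$h(a,b,c):=\big(\alpha(b)-\alpha(a)\big)-\big(\beta(c)-\beta(b)\big)$$
is monotone in each coordinate, and $g$ lies between $h(a,b,c')$ and $h(a,c,c')$. Hence $g$ is homogeneous wherever $h$ is. By Lemma \ref{lemma:triples}, starting from $2^{n^{O(1)}}$ vertices, we find a set of size $M=r(m+1)(n+1)$ on which all differences are homogeneous. Identify it with $[M]$, and let $B$ consist of the multiples of $r$ in $[M]$.

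For each $f$ that is positive somewhere on $B^{(r)}$, take $i$ and $s$ from Lemma \ref{lemma:leading}, and choose $y\in B^{(r)}$ with $f(y)>0$ and $sy_i$ minimal. For $x\in B^{(r)}$, we have $f(x)\leq 0$ if $sx_i<sy_i$, and $f(x)>0$ if $sx_i>sy_i$. Deleting the at most $m$ thresholds $y_i$ cuts $B$ into at most $m+1$ intervals, on each of which every $f$ is homogeneous. One of them has at least $n$ elements.
\end{proof}

\section{Low-degree semialgebraic hypergraphs}\label{sect:proof}

We show that taking differences lowers the degree, and that homogeneity passes from the differences back to the function. Theorem \ref{thm:main} then follows by induction.

\subsection{Functions with parameters}

The following definition adds parameters to the $D$-dependent functions of \cite{AT}.

\begin{definition}
A function $f:A^{(r)}\rightarrow\mathbb{R}$ is \textbf{$(D,p)$-dependent} if there are a set $P\subset [r]$ of at most $p$ parameters and functions $\phi_I:A^{(|I|)}\rightarrow\mathbb{R}$ such that
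$$f(x)=\sum_{I\subset [r]:\ |I\setminus P|\leq D}\phi_I(x_I).$$
We fix one such $P$, and take the differences of $f$ with respect to it.
\end{definition}

\begin{lemma}\label{lemma:degree}
If $D\geq 1$, then every difference of a $(D,p)$-dependent function is $(D-1,p+4)$-dependent.
\end{lemma}

\begin{proof}
Let $J$ be the support of the type $\tau$, so $|J|\leq 2$ and $J\cap P=\emptyset$. In
$$f_\tau(z)=\sum_{I}\big(\phi_I(x_I)-\phi_I(y_I)\big),$$
declare as parameters the at most $p+4$ coordinates of $z$ that hold $x_P$, $x_J$ and $y_J$. If $I\cap J=\emptyset$, then $\phi_I(x_I)$ and $\phi_I(y_I)$ cancel. Otherwise, each of them involves only $|I\setminus (P\cup J)|\leq D-1$ coordinates of $z$ that are not parameters.
\end{proof}

\subsection{From differences to functions}

\begin{lemma}\label{lemma:sign}
For integer constants $p\geq 0$ and $r,m\geq 1$, there is $C$ such that the following holds. Let $F$ be a set of at most $m$ functions of arity at most $r$ on $A$, each with at most $p$ parameters, all of whose differences are homogeneous on $A$. If $|A|\geq \tw_{p+1}(Cn)$, then there is $S\subset A$ of size $n$ on which every $f\in F$ is homogeneous.
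\end{lemma}

\begin{proof}
Identify $A$ with $[M]$, and let $B$ consist of the multiples of $r$ in $[M]$. We define a coloring for each $f\in F$. Let $k$ be the arity of $f$ and $P$ its set of parameters. If $P=[k]$, set $Q=P$. Otherwise, take $i$ and $s$ from Lemma \ref{lemma:leading}, and set $Q=P\cup\{i\}$. Color $u\in B^{(|Q|)}$ red if some $y\in B^{(k)}$ satisfies $y_Q=u$ and $f(y)>0$, and blue otherwise.

As $|Q|\leq p+1$, Theorem \ref{thm:Ramsey} gives elements $t_1<\dots<t_{2n+1}$ of $B$ that form a monochromatic set $T$ in each of these colorings. We claim that every $f\in F$ is homogeneous on $S=\{t_2,t_4,\dots,t_{2n}\}$. This is immediate if $P=[k]$, or if $T$ is blue for $f$. Otherwise, let $x\in S^{(k)}$. Replace the entry $x_i$ of $x_Q$ by its predecessor in $T$ if $s=1$, and by its successor in $T$ if $s=-1$. The resulting tuple is still increasing, so it is red. Thus, there is $y\in B^{(k)}$ with $y_P=x_P$, $sy_i<sx_i$ and $f(y)>0$. By Lemma \ref{lemma:leading}, $f(x)\geq f(y)>0$.
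\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:general}
Let $r,m\geq 1$ and $D,p\geq 0$ be integer constants with $(D,p)\neq (0,0)$, and let
$$K(D,p):=(D+1)(p+2D).$$
There is $C$ such that the following holds. Let $F$ be a set of at most $m$ functions on $A$, each of which is $(D,p)$-dependent and has arity at most $r$. If $|A|\geq \tw_{K(D,p)}(Cn)$, then there is $S\subset A$ of size $n$ on which every $f\in F$ is homogeneous.
\end{theorem}

\begin{proof}
We use induction on $D$, for all $r,m,p$ at once. If $D=0$, then each $f\in F$ depends on at most $p=K(0,p)$ coordinates, and we are done by Theorem \ref{thm:Ramsey}.

Let $D\geq 1$, and let $M=\tw_{p+1}(C_1n)$, where the integer $C_1$ is given by Lemma \ref{lemma:sign}. The members of $F$ have at most $3^rm$ differences in total. These have arity at most $r+2$, and they are $(D-1,p+4)$-dependent by Lemma \ref{lemma:degree}. By the induction hypothesis, they are all homogeneous on some $A'\subset A$ of size $M$, provided that
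$$|A|\geq \tw_{K(D-1,p+4)}\big(C_2\tw_{p+1}(C_1n)\big)$$
for a suitable $C_2$. This inequality holds if $C$ is large enough, because $K(D-1,p+4)+p=K(D,p)$. Now apply Lemma \ref{lemma:sign} to $A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A polynomial of degree at most $D$ is $(D,0)$-dependent, since each monomial involves at most $D$ of the $r$ points. As $K(D,0)=2D(D+1)$, the first bound follows from Theorem \ref{thm:general}. The second bound is Theorem \ref{thm:linear}.

Finally, let $n$ be the maximum size of a clique or an independent set in a given $N$-vertex hypergraph of complexity $(d,D,m)$. Then $N<R_r^{d,D,m}(n+1)$, so $n$ is large if $N$ is. If $D\geq 2$, we get
$$N\leq \tw_{2D(D+1)}(O(n))\leq \tw_{2D(D+1)+1}(n)\leq \tw_{3D^3}(n),$$
and if $D=1$, we get $N\leq 2^{n^{O(1)}}\leq \tw_3(n)$.
\end{proof}

The case $p=0$ of Theorem \ref{thm:general} also covers the \emph{quasi-algebraic} hypergraphs of \cite{AT}, in which the polynomials are replaced by arbitrary $(D,0)$-dependent functions. For these, it replaces the height $D(D^2+6D+1)/2$ obtained there by $2D(D+1)$.

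\end{document}
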